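\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{A complete Gell-Mann formula for all real semisimple Lie algebras}
\author{Claude}
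\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gell-Mann decontraction formula is extended to an arbitrary real
semisimple Lie algebra, contracted with respect to its maximal compact
subalgebra. The extended formula contains a single commutator. For regular
values of the Casimir operators it is an identity among the contracted
generators alone. The formula is shown to be complete. An irreducible
representation of the contracted algebra is a limit of representations of
the original algebra, with the same limiting content under the compact
subgroup, if and only if its little group representation extends to the
centralizer of its momentum. In that case the formula gives every formal
decontraction, up to equivalence. Otherwise there is an obstruction at
second order in the contraction parameter. As applications, the range of
validity of the original Gell-Mann formula is found for all these algebras,
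and the representations that can be decontracted to $sl(n,\R)$ or $su(n)$
are listed.
\end{abstract}

\section{Introduction}

The In\"on\"u-Wigner contraction \cite{IW} replaces a Lie algebra by a
simpler one of the same dimension. Let $\fg=\fk+\fp$ be the Cartan
decomposition of a noncompact real semisimple Lie algebra. A representation
of $\fg$ consists of a representation $M$ of $\fk$ and of operators $T_X$,
linear in $X\in\fp$, such that
\begin{equation}\label{TT}
[M_Z,T_X]=T_{[Z,X]},\qquad [T_X,T_Y]=M_{[X,Y]}.
\end{equation}
The contracted algebra $\fg_0=\fk\ltimes\fp$ has commuting generators
$U_X=\lim_{\eps\to0}\eps T_X$ in place of the $T_X$. Its irreducible
representations $V(\lambda,\tau)$ are labelled by a ``momentum'' $\lambda$
and a representation $\tau$ of the little group of $\lambda$. The
decontraction problem is to recover operators $T_X$ on such a space.

The Gell-Mann formula \cite{Hermann} is the proposal
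\begin{equation}\label{GM}
T_X=\gamma\,[C_2(\fk),U_X]+\sigma U_X ,
\end{equation}
where $C_2(\fk)$ is the quadratic Casimir operator, $\sigma$ is arbitrary,
and $\gamma$ is a constant multiple of $(U\cdot U)^{-1/2}$. It works for the
contraction of $so(n,1)$ to the Euclidean algebra, but fails in general.
Hermann \cite{Hermann} found classes of representations, with trivially
represented little group, in which it holds. Salom and \v Sija\v cki
\cite{SSvalid} determined its range of validity for $sl(n,\R)$. For complex
simple algebras, a generalization by more complicated polynomial
expressions is due to \v S\v tov\'\i\v cek \cite{Stovicek}.

Our starting point is the paper \cite{SS} of Salom and \v Sija\v cki. They
showed that a sum of $n-1$ commutators satisfies the $sl(n,\R)$ relations
on the functions on $Spin(n)$. Their formula is tied to that space, since
it uses operators which do not belong to the contracted algebra. It also
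leaves open which irreducible representations of the contracted algebra can
be decontracted, and in how many ways.

In this paper we answer these questions for every $\fg$. The number
$U\cdot U$ is replaced by the matrix $N=(\ad U)^2$, which acts on $\fk$, and
the formula becomes
\begin{equation}\label{main}
T_X=\tfrac12[H,U_X]+\widehat\eta_X,\qquad
H=-\sum_{i,j}M_i\,(N^{-1/2})_{ij}\,M_j .
\end{equation}
Here $\eta$ is an extension of $\tau$ to the centralizer of $\lambda$ in
$\fg$, and $\widehat\eta_X$ is a multiplication operator that generalizes
$\sigma U_X$. We prove three results.
\begin{itemize}
\item The operators \eqref{main} satisfy \eqref{TT}. For regular $\lambda$
they are polynomials in $M$ and $U$, and they satisfy \eqref{TT} in any
representation with the corresponding Casimir values
(Theorem~\ref{thm:formula}). The formula of \cite{SS} is a special case.
\item Every formal decontraction of an irreducible representation is
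equivalent to one given by \eqref{main} (Theorem~\ref{thm:normal}). No
ansatz for the operators is assumed.
\item If $\tau$ has no extension, then no sequence of representations of
$\fg$ contracts to $V(\lambda,\tau)$, in the sense of
Section~\ref{sec:contraction} (Theorem~\ref{thm:criterion}). Thus no other
formula can decontract more irreducible representations.
\end{itemize}

The first result has several known ingredients. Written as differential
operators, the $T_X$ are the compact picture of a parabolically induced
representation \cite{Wallach}, and the contraction of the principal series
was studied by Dooley and Rice \cite{DR}. The vector fields in that picture
are gradients of height functions for a homogeneous metric on the flag
manifold \cite{DKV,EM}; for real $\lambda$, $H$ is the Laplacian of this
metric. For a maximal parabolic subgroup, $H$ acts as a multiple of the
spectrum generating operator of Branson, \'Olafsson and \O rsted
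\cite{BOO}, and in that case the commutator identity \eqref{firstorder}
below is theirs. What Theorem~\ref{thm:formula} adds is the expression
inside the enveloping algebra of $\fg_0$, for arbitrary $\lambda$.

The main contribution is the converse, Theorems~\ref{thm:normal}
and~\ref{thm:criterion}, which we have not found in the literature. The
closest work concerns the Mackey analogy: algebraic families of
Harish-Chandra modules \cite{BHS,Yu}, the contraction of tempered
representations \cite{Afg}, and the recent description of the primitive
spectrum of the whole family \cite{GE2}. The correspondence studied there
preserves the lowest representations of the compact subgroup, while other
ones may be lost in the limit. A Gell-Mann formula has to keep all of them,
and this is the source of the obstruction.

Everything below carries over to the compact dual $\fk+i\fp$, for instance
from $sl(n,\R)$ to $su(n)$, on replacing $T_X$ by $iT_X$.

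\section{Semisimple algebras and little group considerations}

Let $G$ be a connected group with finite center and Lie algebra $\fg$, and
let $K$ be the maximal compact subgroup with Lie algebra $\fk$. The group
$G$ need not be linear. For $sl(n,\R)$, $n\ge3$, we take $K=Spin(n)$, so
that spinorial representations are included. Let $\theta$ be the Cartan
involution and $B$ a positive multiple of the Killing form, extended complex
bilinearly. We write $kX$ for $\mathrm{Ad}(k)X$.

Fix a maximal Abelian subspace $\fa\subset\fp$, of dimension $r$, and an
element $\lambda\in\fa_\C$. Its little group is
$K_\lambda=\{k\in K:k\lambda=\lambda\}$, and its centralizer in $\fg$ is
$\fl=\fk_\lambda+\fp_\lambda$. The orthogonal projection of $X\in\fp$ to
$\fp_\lambda$ is denoted by $X^0$. We call $\lambda$ \emph{regular} if no
restricted root vanishes on it. In that case $\fp_\lambda=\fa$, and
$K_\lambda$ acts trivially on $\fa$.

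Let $\Sigma_\lambda$ be the set of restricted roots $\alpha$ for which
$\alpha(\lambda)$ has positive real part or lies on the positive imaginary
axis. For small $t>0$, the real element
$h=\mathrm{Re}\,\lambda+t\,\mathrm{Im}\,\lambda$ has centralizer $\fl$, and
$\Sigma_\lambda=\{\alpha:\alpha(h)>0\}$. Hence the sum $\fn$ of the root
spaces of $\Sigma_\lambda$ is an ideal of the subalgebra $\fl+\fn$. Choose a
basis of $\fn$ consisting of root vectors $E_a$, with roots $\alpha_a$, such
that $-B(E_a,\theta E_b)=\frac12\delta_{ab}$. Then
\[
Z_a=E_a+\theta E_a,\qquad P_a=E_a-\theta E_a
\]
are orthonormal bases of the orthogonal complements of $\fk_\lambda$ in
$(\fk,-B)$ and of $\fp_\lambda$ in $(\fp,B)$. For $A\in\fa_\C$ they satisfy
\begin{equation}\label{roots}
[A,Z_a]=\alpha_a(A)P_a,\qquad [A,P_a]=\alpha_a(A)Z_a,\qquad [Z_a,P_a]=h_a,
\end{equation}
where $h_a\in\fa$ is defined by $B(h_a,\cdot)=\alpha_a$. Put
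$\rho=\frac12\sum_a h_a$.

Let $\tau$ be an irreducible representation of $K_\lambda$ on a space $W$.
Its differential is also denoted by $\tau$. An \emph{extension} of $\tau$ is
a $K_\lambda$-equivariant linear map $\eta:\fp_\lambda\to\End W$ such that
\begin{equation}\label{ext}
[\eta_X,\eta_Y]=\tau([X,Y]),\qquad X,Y\in\fp_\lambda .
\end{equation}
In other words, $\eta$ makes the same finite-dimensional space $W$ into an
$(\fl,K_\lambda)$-module. If $\eta$ is an extension, so is
$\eta+\sigma B(\lambda,\cdot)$ for every $\sigma\in\C$. If $\tau$ vanishes
on $[\fp_\lambda,\fp_\lambda]$, as it always does for regular $\lambda$,
then every $K_\lambda$-invariant linear form on $\fp_\lambda$ is an
extension.

\section{In\"on\"u-Wigner contraction of semisimple algebras}
\label{sec:contraction}

Let $V=V(\lambda,\tau)$ be the space of $K$-finite functions $f:K\to W$ with
$f(ky)=\tau(y)^{-1}f(k)$ for $y\in K_\lambda$. The group $K$ acts by left
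translations, and the contracted algebra acts by
\[
(M_Zf)(k)=\frac{d}{dt}f(e^{-tZ}k)\Big|_{t=0},\qquad
(U_Xf)(k)=B(k\lambda,X)f(k).
\]
We identify the algebra $S$ of polynomials in the $U_X$ with $\C[\fp_\C]$,
so that $U_X$ is the function $B(\cdot,X)$. The following known facts will
be used.
\begin{enumerate}
\item[(A)] Each $V(\lambda,\tau)$ is an irreducible $(\fg_0,K)$-module with
finite $K$-multiplicities, and every irreducible $(\fg_0,K)$-module is of
this form \cite{CD,GE1}.
\item[(B)] The orbit $\mathcal O=K_\C\lambda$ is a smooth closed subvariety
of $\fp_\C$. The $S$-module $V$ is the module of sections of an algebraic
vector bundle on $\mathcal O$, and the map $\ev:V\to W$, $\ev f=f(1)$, is
the restriction to the fiber at $\lambda$ \cite{KR,GE1}.
\item[(C)] The algebra $S^K$ is freely generated by homogeneous polynomials
$I_1=\frac12U\cdot U,\ I_2,\dots,I_r$, which are Casimir operators of
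$\fg_0$. If $\lambda$ is regular, the differentials $dI_j(\lambda)$ are
linearly independent and the $I_j-I_j(\lambda)$ generate the ideal of
$\mathcal O$ \cite{KR}.
\end{enumerate}

A $K$-equivariant family of operators on $V$, such as $X\mapsto U_X$, is
determined by its composition with $\ev$. This is Frobenius reciprocity,
and it reduces our calculations to a single point of $K$. Note that
\begin{equation}\label{evrules}
\ev U_X=B(\lambda,X)\ev,\qquad
\ev M_Z=\tau(Z)\ev\quad(Z\in\fk_\lambda).
\end{equation}
A $K_\lambda$-equivariant map $c:\Lambda^q\fp_\lambda\to\End W$ defines a
$K$-equivariant family of multiplication operators,
\begin{equation}\label{hat}
\bigl(\widehat c\,(X_1,\dots,X_q)f\bigr)(k)
=c\bigl((k^{-1}X_1)^0,\dots,(k^{-1}X_q)^0\bigr)f(k).
\end{equation}
For instance, $c=B(\lambda,\cdot)$ gives $\widehat c=U$.

We say that a sequence of $(\fg,K)$-modules $(\pi_\ell,V_\ell)$
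\emph{contracts to} $V$ if there are nonzero complex numbers
$\eps_\ell\to0$ and $K$-maps $\iota_\ell:V\to V_\ell$ with two properties.
First, for each irreducible representation $\delta$ of $K$, the map
$\iota_\ell$ is a bijection of the $\delta$-isotypic components for all
sufficiently large $\ell$. Second,
\begin{equation}\label{limit}
\eps_\ell\,\iota_\ell^{-1}\pi_\ell(X)\iota_\ell f\longrightarrow U_Xf,
\qquad X\in\fp,\ f\in V.
\end{equation}
For fixed $f$ the left side is defined for large $\ell$ and lies in a fixed
finite-dimensional space. So \eqref{limit} is the usual convergence of
matrix elements in a basis adapted to $K$. The $V_\ell$ may be reducible,
nonunitary or finite-dimensional.

We also need a formal version. Let $\cR$ be a commutative local
$\C$-algebra with maximal ideal $\fm$ and $\cR/\fm=\C$, and let
$\eps\in\fm$. A \emph{decontraction of $V$ over $(\cR,\eps)$} is a
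$K$-equivariant linear family of $\cR$-linear operators $D_X$, $X\in\fp$,
on $V\otimes\cR$ such that
\begin{equation}\label{formal}
D_X\equiv U_X \pmod\fm,\qquad [D_X,D_Y]=\eps^2M_{[X,Y]}.
\end{equation}
Thus $D_X$ plays the role of $\eps T_X$. Two decontractions are
\emph{equivalent} if they are conjugate by a $K$-equivariant $\cR$-linear
operator congruent to $1$ modulo $\fm$.

\section{The generalized formula}

Let $Z^i$ and $X^\mu$ be orthonormal bases of $\fk$ and $\fp$, and write
$M_i=M_{Z^i}$. Define a matrix with commuting entries by
\[
N_{ij}=\sum_\mu U_{[Z^i,X^\mu]}\,U_{[Z^j,X^\mu]} .
\]
Its value at $x\in\fp_\C$ is $B([x,Z^i],[x,Z^j])$, which is the matrix of
$(\ad x)^2$ on $\fk_\C$. By \eqref{roots} it is diagonalizable on
$\mathcal O$, with nonzero eigenvalues $\alpha_a(\lambda)^2$. Choose a
polynomial $\varphi$ with
\[
\varphi(0)=0,\qquad
\varphi\bigl(\alpha(\lambda)^2\bigr)=1/\alpha(\lambda)
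\quad(\alpha\in\Sigma_\lambda).
\]
This is possible because no two of these numbers $\alpha(\lambda)$ are
opposite. The symbol $N^{-1/2}$ in \eqref{main} means $\varphi(N)$. Thus $H$
is a $K$-invariant element of the complex enveloping algebra
$\mathcal U(\fg_0)$.

\begin{theorem}\label{thm:formula}
\begin{enumerate}
\item[(a)] For every $\lambda$, every $\tau$ and every extension $\eta$ of
$\tau$, the operators $T_X=\frac12[H,U_X]+\widehat\eta_X$ satisfy
\eqref{TT} on $V(\lambda,\tau)$.
\item[(b)] If $\lambda$ is regular, then for all
$\sigma_1,\dots,\sigma_r\in\C$ the elements
\begin{equation}\label{algebraic}
T_X=\tfrac12[H,U_X]+\sum_{j=1}^r\sigma_j\,\partial_XI_j
\end{equation}
satisfy \eqref{TT} in the algebra
$\mathcal U(\fg_0)/(I_1-I_1(\lambda),\dots,I_r-I_r(\lambda))$. Here
$\partial_X$ is the directional derivative, so that $\partial_XI_1=U_X$.
\end{enumerate}
\end{theorem}

We begin the proof by evaluating the commutator. On functions on $K$ put
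$(R_Zf)(k)=\frac d{dt}f(ke^{tZ})|_{t=0}$ and $R_a=R_{Z_a}$. At the point
$k$ we have $M_Z=-R_{k^{-1}Z}$. With $c_{ia}(k)=-B(Z^i,kZ_a)$, this gives
\[
\sum_j\varphi(N)_{ij}M_j=-\sum_a\frac{c_{ia}}{\alpha_a(\lambda)}R_a,
\qquad \sum_ic_{ia}M_i=-R_a .
\]
The function $c_{ia}$ is annihilated by $M_i$, since $[Z^i,Z^i]=0$.
Therefore
\begin{equation}\label{rotor}
H=-\sum_a\frac{R_a^2}{\alpha_a(\lambda)} .
\end{equation}
By \eqref{roots}, the first and second $R_a$-derivatives of the function
$B(k\lambda,X)$ are $-\alpha_a(\lambda)B(kP_a,X)$ and
$-\alpha_a(\lambda)B(kh_a,X)$. Hence
\begin{equation}\label{firstorder}
\tfrac12[H,U_X]=\sum_aB(kP_a,X)\,R_a+B(k\rho,X).
\end{equation}

The next lemma computes the commutators of any family of this kind. It
holds with coefficients in an arbitrary commutative $\C$-algebra.

\begin{lemma}\label{lem:bracket}
Let $D_X$ be a $K$-equivariant linear family of operators on $V$ with
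$\ev D_X=w_X\ev-\ev M_{JX}$, where $w:\fp_\C\to\End W$ and
$J:\fp_\C\to\fk_\C$ are linear. Put $Q=[JX,Y]+[X,JY]$. Then
\[
\ev\,[D_X,D_Y]=\bigl([w_X,w_Y]-w_Q\bigr)\ev+\ev M_{JQ-[JX,JY]} .
\]
\end{lemma}

\begin{proof}
Equivariance gives $M_{JX}D_Y=D_YM_{JX}+D_{[JX,Y]}$, and so
\[
\ev D_XD_Y=w_Xw_Y\ev-w_X\ev M_{JY}-w_Y\ev M_{JX}
+\ev M_{JY}M_{JX}-\ev D_{[JX,Y]} .
\]
Antisymmetrize in $X,Y$ and apply the hypothesis to $\ev D_Q$.
\end{proof}

\begin{lemma}\label{lem:defect}
Let $\cR$ be a commutative $\C$-algebra, let $\eps\in\cR$, and let
$u:\fp_\lambda\to\End W\otimes\cR$ be linear and $K_\lambda$-equivariant.
Define
\[
D^u_X=\tfrac\eps2[H,U_X]+\widehat u_X,\qquad
\Phi_u(X,Y)=[u_X,u_Y]-\eps^2\tau([X,Y]),
\]
the second expression for $X,Y\in\fp_\lambda$. Then for all $X,Y\in\fp$,
\begin{equation}\label{defect}
[D^u_X,D^u_Y]-\eps^2M_{[X,Y]}=\widehat{\Phi}_u(X,Y).
\end{equation}
\end{lemma}

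\begin{proof}
Define $J_0:\fp\to\fk$ by $J_0P_a=Z_a$ and $J_0\fp_\lambda=0$. By
\eqref{firstorder}, Lemma~\ref{lem:bracket} applies with $J=\eps J_0$ and
$w_X=u_{X^0}+\eps B(\rho,X)$. Put $Q_0=[J_0X,Y]+[X,J_0Y]$.

Since $P_a+Z_a=2E_a$, the space $\fn$ consists of the elements $P+J_0P$
with $P\in\fp$ orthogonal to $\fp_\lambda$. In particular
$X+J_0X\in X^0+\fn$. As $\fn$ is an ideal of $\fl+\fn$,
\[
[X+J_0X,\,Y+J_0Y]-[X^0,Y^0]\in\fn .
\]
The $\fp$-component of this element is $Q_0$. Hence $Q_0$ is orthogonal to
$\fp_\lambda$, so that $w_{Q_0}=0$, and comparison of the $\fk$-components
gives
\[
J_0Q_0-[J_0X,J_0Y]=[X,Y]-[X^0,Y^0].
\]
Lemma~\ref{lem:bracket} and \eqref{evrules} now show that the two sides of
\eqref{defect} agree after composition with $\ev$. Both are equivariant, so
they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The first relation in \eqref{TT} follows from equivariance. For the second
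relation in (a), take $\eps=1$ and $u=\eta$ in Lemma~\ref{lem:defect}.

For (b), the form $dI_j(\lambda)$ is $K_\lambda$-invariant, and it vanishes
on the tangent space $[\fk_\C,\lambda]$ of $\mathcal O$, which is spanned by
the $P_a$. So the sum in \eqref{algebraic} acts as $\widehat\eta_X$ for the
scalar extension $\eta=\sum_j\sigma_j\,dI_j(\lambda)$. By (a), the relations
hold on $V(\lambda,\tau)$ for every $\tau$. They therefore hold on the space
of all $K$-finite functions on $K$, which is
$\bigoplus_\tau V(\lambda,\tau)^{\oplus\dim\tau}$.

It remains to see that the quotient algebra acts faithfully on this space.
By (C) and the Poincar\'e-Birkhoff-Witt theorem, its elements are sums
$\sum_\nu f_\nu M^\nu$, with $f_\nu\in\C[\mathcal O]$ and $M^\nu$ the
ordered monomials in the $M_i$. The $K$-finite functions are dense in
$C^\infty(K)$. So if such a differential operator annihilates them, all its
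coefficients $f_\nu(k\lambda)$ vanish. Since $K\lambda$ is Zariski dense in
$\mathcal O$, each $f_\nu$ is zero.
\end{proof}

Part (b) refers to no representation space. It depends only on the
complexified pair $(\fg_\C,\fk_\C)$, so it also applies to contractions with
respect to noncompact symmetric subalgebras, such as
$so(p,q)\subset sl(p+q,\R)$.

The formula reaches all irreducible representations of $\fg$. Indeed, by
\eqref{firstorder}, the operators \eqref{algebraic} on $V(\lambda,\tau)$ are
the compact picture of the principal series with parameters $\tau$ and
$\sum_j\sigma_jdI_j(\lambda)$. By (C) the latter is an arbitrary element of
$\fa_\C^*$. By Casselman's theorem \cite{Wallach}, every irreducible
$(\fg,K)$-module is a submodule of such a representation.

\section{Completeness of the generalized formula}

We now show that there are no decontractions other than those found above.

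\begin{theorem}\label{thm:normal}
Let $\cR$ be a finite-dimensional commutative local $\C$-algebra and let
$\eps\in\fm$. Every decontraction of $V(\lambda,\tau)$ over $(\cR,\eps)$ is
equivalent to
\[
D^u_X=\tfrac\eps2[H,U_X]+\widehat u_X
\]
for exactly one $K_\lambda$-equivariant map
$u:\fp_\lambda\to\End W\otimes\cR$. The maps that occur are precisely those
with $u\equiv B(\lambda,\cdot)\pmod\fm$ and $\Phi_u=0$.
\end{theorem}

\begin{theorem}\label{thm:criterion}
For an irreducible representation $V=V(\lambda,\tau)$ of the contracted
algebra, the following are equivalent.
\begin{enumerate}
\item[(i)] The representation $\tau$ has an extension, so that
\eqref{main} applies.
\item[(ii)] There is a decontraction of $V$ over $\C[\eps]/(\eps^3)$.
\item[(iii)] Some sequence of $(\fg,K)$-modules contracts to $V$.
\end{enumerate}
\end{theorem}

The proofs follow the usual cohomological approach to deformations of
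representations. Let $C^q=\Hom_K(\Lambda^q\fp\otimes V,V)$, viewed as a
space of operator-valued forms, with differential
\[
(d\beta)(X_0,\dots,X_q)=\sum_i(-1)^i
\bigl[U_{X_i},\beta(X_0,\dots,X_{i-1},X_{i+1},\dots,X_q)\bigr].
\]
The values of $\beta$ are arbitrary linear operators on $V$.

\begin{lemma}\label{lem:koszul}
The map $c\mapsto\widehat c$ induces an isomorphism
$\Hom_{K_\lambda}(\Lambda^q\fp_\lambda,\End W)\to H^q(C^\bullet)$ for every
$q\geq0$.
\end{lemma}

\begin{proof}
Composition with $\ev$ identifies $C^q$ with
$\Hom_{K_\lambda}(\Lambda^q\fp\otimes V,W)$. By \eqref{evrules}, $d$ becomes
the transpose of the differential of the Koszul complex
$\Lambda^\bullet\fp\otimes V$ of the commuting operators
$B(\lambda,X)-U_X$. The map $c\mapsto\widehat c$ becomes the transpose of
\[
\kappa:\Lambda^\bullet\fp\otimes V\to\Lambda^\bullet\fp_\lambda\otimes W,
\qquad
X_1\wedge\dots\wedge X_q\otimes f\mapsto
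X_1^0\wedge\dots\wedge X_q^0\otimes\ev f .
\]
This is a $K_\lambda$-equivariant chain map if the target is given the zero
differential. The functor $\Hom_{K_\lambda}(\cdot,W)$ is exact on locally
finite representations of the compact group $K_\lambda$. So it suffices to
prove that $\kappa$ is an isomorphism on homology.

The homology of the Koszul complex is annihilated by the maximal ideal of
$\lambda$ in $S$. We may therefore replace $V$ by its localization at
$\lambda$. By (B), this is a free module over the regular local ring of
$\mathcal O$ at $\lambda$, with fiber $W$. The tangent space of $\mathcal O$
at $\lambda$ has the orthonormal basis $P_a$, and $B(\lambda,P_a)=0$. Hence
the functions $U_{P_a}$ are a regular system of parameters of that ring.
Their Koszul complex with coefficients in the localized module is thus a
resolution of $W$, with augmentation $\ev$.

The full Koszul complex is the tensor product over $S$ of this resolution
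with the Koszul complex of the elements $B(\lambda,X)-U_X$,
$X\in\fp_\lambda$. The latter is a bounded complex of free $S$-modules, so
the resolution may be replaced by $W$ without changing the homology. These
elements act on $W$ by zero. The resulting complex is
$\Lambda^\bullet\fp_\lambda\otimes W$ with zero differential, and the map to
it is $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By Lemma~\ref{lem:defect}, $D^u$ is a decontraction exactly under the two
stated conditions. For the rest we use induction on $\dim\cR$, the case
$\cR=\C$ being trivial. Let $\cI$ be the last nonzero power of $\fm$, so
that $\fm\cI=0$.

Let $D$ be a decontraction over $\cR$. Apply the induction hypothesis over
$\cR/\cI$, and lift the conjugating operator and the map $u$ to $\cR$. After
conjugation we have $D=D^u+\beta$ with $\beta\in C^1\otimes\cI$, and
$\Phi_u$ has coefficients in $\cI$. As $\fm\cI=0$, equations \eqref{formal}
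and \eqref{defect} give
\[
\widehat\Phi_u+d\beta=0 .
\]
Lemma~\ref{lem:koszul} in degree two shows that $\Phi_u=0$, and so
$d\beta=0$. In degree one the lemma gives $\beta=\widehat b+d\Gamma$, with
$\Gamma\in C^0\otimes\cI$ and $b$ having coefficients in $\cI$. Then
\[
(1+\Gamma)D_X(1+\Gamma)^{-1}=D_X-[U_X,\Gamma]=D_X^{u+b},
\]
which proves existence.

For uniqueness, we show by the same induction that an equivalence
$gD^ug^{-1}=D^{u'}$ forces $u=u'$ and $g\in1+\fm$. By the induction
hypothesis, $u'-u$ has coefficients in $\cI$, and after division by a scalar
$g=1+\Gamma$ with $\Gamma\in C^0\otimes\cI$. Then
$\widehat{u'}-\widehat u=-d\Gamma$. By Lemma~\ref{lem:koszul} in degree one,
$u'=u$ and $d\Gamma=0$. By the degree zero case and Schur's lemma, $\Gamma$
is a scalar.
\end{proof}

Each step of this induction changes $u$ and the conjugating operator only by
terms in $\cI$. The theorem therefore also holds for formal power series
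$D=U+\eps D_1+\eps^2D_2+\cdots$. For regular $\lambda$, Schur's lemma makes
$u$ scalar. In that case every power series solution is equivalent to
$\eps$ times \eqref{algebraic}, with uniquely determined power series
$\sigma_1-\eps^{-1},\sigma_2,\dots,\sigma_r$.

A contracting sequence need not have an expansion in powers of
$\eps_\ell$. The following lemma serves as a substitute for one.

\begin{lemma}\label{lem:descent}
If some sequence contracts to $V$, then $V$ has a decontraction over a
Noetherian local algebra $(\cR,\eps)$ in which $\eps$ is not nilpotent.
\end{lemma}

\begin{proof}
Let $\cA$ be the algebra of convergent complex sequences, modulo those that
are eventually zero. It is local, and its maximal ideal $\fm_\cA$ consists
of the sequences tending to zero. The element $\eps=(\eps_\ell)$ is not
nilpotent. The left side of \eqref{limit} defines a decontraction $D$ over
$(\cA,\eps)$. We shall find a Noetherian subalgebra over which a conjugate
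of $D$ is defined.

Let $V_0$ be a nonzero $K$-isotypic component of $V$, and put
$\cP=S\otimes V_0$. Define a $K$-map $q:\cP\to V\otimes\cA$ by sending
$U_{X_1}\cdots U_{X_d}\otimes v$ to the symmetrized product of
$D_{X_1},\dots,D_{X_d}$ applied to $v$. Its reduction $q_0:\cP\to V$ modulo
$\fm_\cA$ is $S$-linear, and is onto because $V$ is irreducible. Choose a
$K$-equivariant section $s$ of $q_0$ with $s(v)=1\otimes v$ on $V_0$.

The $\cA$-linear extension of $qs$ is the identity on $V_0$. On every
isotypic component it is a finite matrix congruent to $1$, so it is
invertible. Replacing $D$ by $(qs)^{-1}D\,(qs)$, we may assume that
$qs(v)=v$ for all $v\in V$.

The $S$-module $\ker q_0$ has finitely many generators $z_i$. Consider the
vectors
\[
q(z_i)\in V\otimes\fm_\cA,\qquad q(I_j\otimes v)\in V_0\otimes\cA,
\]
where $v$ runs over a basis of $V_0$. In a basis of $V$ extending this one,
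they have finitely many nonzero coordinates. Take the subalgebra of $\cA$
generated by these coordinates and $\eps$, and invert its elements outside
$\fm_\cA$. The result is a Noetherian local subalgebra $\cR\subset\cA$ with
maximal ideal $\fm=\cR\cap\fm_\cA$.

Let $\cQ_d$ be the $\cR$-span of the vectors $D_{X_1}\cdots D_{X_e}v$ with
$e\le d$ and $v\in V_0$, and let $\cQ=\bigcup_d\cQ_d$. The module $\cQ$ is
stable under $K$ and $D$, and it contains $V\otimes\cR$ because $qs$ is the
identity. We claim that $\cQ=V\otimes\cR$, which will prove the lemma.

By \eqref{formal}, the operators $D_X$ commute on the associated graded
module $\mathrm{gr}\,\cQ$. This is therefore an $S\otimes\cR$-module
generated by $V_0$. The $I_j$ annihilate it, since they have positive degree
and $q(I_j\otimes V_0)\subset\cQ_0$. Hence $\mathrm{gr}\,\cQ$ is a quotient
of
\[
\bigl(S/(I_1,\dots,I_r)\bigr)\otimes V_0\otimes\cR .
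\]
By Hilbert's finiteness theorem for covariants, each isotypic component of
$S\otimes V_0$ is finitely generated over $S^K$. It follows that each
isotypic component of $\mathrm{gr}\,\cQ$, and so of $\cQ$, is finitely
generated over $\cR$.

Since $\eps\in\fm$, the $D_X$ also commute on $\cQ/\fm\cQ$, and $q$ induces
a surjective $S$-linear map $\cP\to\cQ/\fm\cQ$. This map kills $\ker q_0$,
because $q(z_i)\in V\otimes\fm\subset\fm\cQ$. From
$\cP=s(V)\oplus\ker q_0$ we get $\cQ=V\otimes\cR+\fm\cQ$. Nakayama's lemma,
applied to each isotypic component, proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\eta$ is an extension. By Lemma~\ref{lem:defect}, the
operators
\[
D_X=U_X+\eps\bigl(\tfrac12[H,U_X]+\widehat\eta_X\bigr)
\]
satisfy $[D_X,D_Y]=\eps^2M_{[X,Y]}$ identically in $\eps$. This gives (ii).
It also gives (iii), with $V_\ell=V$ and $\pi_\ell(X)=\eps^{-1}D_X$ at
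$\eps=1/\ell$.

Assume (ii). Theorem~\ref{thm:normal} provides a map
$u=B(\lambda,\cdot)+\eps\eta+\eps^2\zeta$ with $\Phi_u=0$ modulo $\eps^3$.
The coefficient of $\eps^2$ in this equation is \eqref{ext}, so (i) holds.

Finally assume (iii), and suppose that $\tau$ has no extension. Regard the
matrix entries of $\Phi_u$ as polynomials in $(u,\eps)$ on the
finite-dimensional space $\Hom_{K_\lambda}(\fp_\lambda,\End W)\times\C$.
They have no common zero with $\eps\ne0$, since $u/\eps$ would be an
extension. By the Nullstellensatz, they generate an ideal that contains a
power $\eps^{e}$.

Take $(\cR,\eps)$ from Lemma~\ref{lem:descent}. For every $d\geq 1$,
Theorem~\ref{thm:normal} gives a solution of $\Phi_u=0$ over the
finite-dimensional algebra $\cR/\fm^d$. Thus $\eps^e\in\fm^d$ for all $d$,
with $e$ independent of $d$. Krull's intersection theorem gives $\eps^e=0$,
a contradiction.
\end{proof}

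\section{Direct applications -- the original formula and the $sl(n,\R)$
algebras}

We first determine when the original formula holds. The result extends the
$sl(n,\R)$ classification of \cite{SSvalid} to all semisimple algebras. We
normalize $C_2(\fk)=-\sum_iM_i^2$.

\begin{corollary}\label{cor:original}
Let $\lambda\ne0$ and $\gamma,\sigma\in\C$. The operators \eqref{GM} satisfy
\eqref{TT} on $V(\lambda,\tau)$ if and only if $\tau$ vanishes on
$[\fp_\lambda,\fp_\lambda]$ and $4\gamma^2\alpha(\lambda)^2=1$ for all
$\alpha\in\Sigma_\lambda$.
\end{corollary}

\begin{proof}
We have $C_2(\fk)=-\sum_iR_{Z^i}^2$, and $R_Z$ commutes with $U_X$ for
$Z\in\fk_\lambda$. So $[C_2(\fk),U_X]=-\sum_a[R_a^2,U_X]$. The calculation
leading to \eqref{firstorder} shows that Lemma~\ref{lem:bracket} applies to
\eqref{GM}, with
\[
J\fp_\lambda=0,\qquad JP_a=2\gamma\alpha_a(\lambda)Z_a,
\]
and with a scalar form $w$ that vanishes on the $P_a$.

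Suppose that \eqref{TT} holds. For $X,Y\in\fp_\lambda$ the lemma gives
$\ev[T_X,T_Y]=0$, whence $\tau([X,Y])=0$. For $X=h$ and $Y=P_a$ it gives
\[
\ev[T_h,T_{P_a}]=4\gamma^2\alpha_a(\lambda)^2\,\alpha_a(h)\ev M_{Z_a},
\]
and this must equal $\alpha_a(h)\ev M_{Z_a}$. The map $\ev M_{Z_a}$ is
nonzero, since $\ev M_{Z_a}U_{P_a}=\alpha_a(\lambda)\ev$. This proves
necessity.

Conversely, the conditions imply that all $\alpha_a(\lambda)$ are equal to
one of the two numbers $\pm1/(2\gamma)$, the same for every $a$. By
\eqref{rotor}, $\gamma[C_2(\fk),U_X]=\pm\frac12[H,U_X]$. The relations
\eqref{TT} are unchanged by $T\mapsto-T$, so
Theorem~\ref{thm:formula}(a) applies.
\end{proof}

For simple $\fg$, the condition on $\lambda$ requires a simple root that has
coefficient one in the highest restricted root. So the original formula
holds for no $\lambda\ne0$ when the restricted root system is $BC_r$, $G_2$,
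$F_4$ or $E_8$. In contrast, \eqref{main} applies to every regular
$\lambda$ for every $\fg$. If $\fg$ is a complex algebra with complex
structure $\mathbf j$, it applies to all $\lambda$ and $\tau$, with
$\eta_{\mathbf jZ}=i\tau(Z)$.

Now let $\fg=sl(n,\R)$, $n\ge3$, with $K=Spin(n)$ and $B(X,Y)=\tr XY$. Let
$e_{ab}$ be the matrix units, put $M_{ab}=M_{e_{ab}-e_{ba}}$, and define the
symmetric traceless matrix $\mathbf U$ by $U_X=\tr(\mathbf UX)$. Let
$\lambda_1,\dots,\lambda_m$ be the distinct eigenvalues of $\lambda$, ordered
by decreasing real part and then by decreasing imaginary part, and let
$n_1,\dots,n_m$ be their multiplicities. In terms of the projectors
$\Pi^c=\prod_{d\ne c}(\mathbf U-\lambda_d)/(\lambda_c-\lambda_d)$, the
operator $H$ on $V(\lambda,\tau)$ is
\begin{equation}\label{Hsl}
H=-\frac12\sum_{c<d}\frac1{\lambda_c-\lambda_d}
\sum_{a,b,a',b'}M_{ab}\,\Pi^c_{aa'}\Pi^d_{bb'}\,M_{a'b'} .
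\end{equation}
For $m=n$, formula \eqref{algebraic} reads
\begin{equation}\label{Tsl}
T_X=\tfrac12[H,U_X]+\sum_{j=1}^{n-1}\sigma_j\tr(\mathbf U^jX).
\end{equation}
By \eqref{firstorder}, this acts on functions on $Spin(n)$ as
\[
\sum_{c<d}(k^{-1}X)_{cd}\,R_{e_{cd}-e_{dc}}+\sum_c\nu_c\,(k^{-1}X)_{cc},
\]
with arbitrary constants $\nu_c$. Up to normalization and the order of the
indices, this is the formula of \cite{SS}. Thus \eqref{Tsl} expresses that
formula through the contracted generators only.

When eigenvalues coincide, Theorem~\ref{thm:criterion} leads to an explicit
list. The little group is the preimage in $Spin(n)$ of
$S(O(n_1)\times\dots\times O(n_m))$.

\begin{corollary}\label{cor:sl}
If $m=n$, every $V(\lambda,\tau)$ is a contraction of representations of
$sl(n,\R)$. If $m<n$, this is so if and only if the irreducible
representation $\tau$ has the form
\begin{equation}\label{wedge}
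\tau\simeq\Lambda^{p_1}\C^{n_1}\otimes\dots\otimes\Lambda^{p_m}\C^{n_m},
\qquad 0\le p_c\le n_c .
\end{equation}
In particular, a spinorial $V(\lambda,\tau)$ can be decontracted if and only
if all eigenvalues of $\lambda$ are distinct.
\end{corollary}

\begin{proof}
For $m=n$ the element $\lambda$ is regular. The representations
\eqref{wedge} extend, since the block diagonal matrices act on them. It
remains to consider $m<n$ and a representation $\tau$ that has an extension.
Then $\fs=\bigoplus_csl(n_c,\R)\subset\fl$ acts on $W$.

With $a,b$ running over one block, the operator
\[
\sum_{a<b}(e_{ab}-e_{ba})^2=\sum_{a\ne b}e_{ab}^2-\sum_{a\ne b}e_{ab}e_{ba}
\]
on $W$ commutes with $K_\lambda$, so it is a scalar. Under the traceless
diagonal matrices of the block, the terms $e_{ab}^2$ have distinct nonzero
weights, while the last sum has weight zero. Hence $e_{ab}^2=0$ on $W$.
Applied to the highest root, this shows that every highest weight $\mu$ of
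$sl(n_c,\R)$ in $W$ satisfies $\mu_1-\mu_{n_c}\le1$. Such a $\mu$ is the
highest weight of an exterior power. So $W$ contains an irreducible
$\fs$-module $F$ of the form \eqref{wedge}.

Give $F$ its natural $K_\lambda$-action. The evaluation map
$F\otimes\Hom_\fs(F,W)\to W$ is injective and $K_\lambda$-equivariant. It is
therefore bijective, and $\Hom_\fs(F,W)$ is irreducible under $K_\lambda$.
The identity component of $K_\lambda$ acts trivially on this space, because
$\fk_\lambda\subset\fs$. That component contains the kernel of
$Spin(n)\to SO(n)$, because some $n_c\ge2$. So $\Hom_\fs(F,W)$ is a
character of the component group of
$S(O(n_1)\times\dots\times O(n_m))$, that is, a product of block
determinants. Since $\det\otimes\Lambda^p\C^{n_c}\simeq
\Lambda^{n_c-p}\C^{n_c}$ under $O(n_c)$, the representation $\tau$ has the
form \eqref{wedge}.
\end{proof}

For $n=3$ and two equal eigenvalues, the $V(\lambda,\tau)$ are the
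rotational bands of an axially symmetric rotor. The projection of angular
momentum on the symmetry axis has absolute value
$0,\frac12,1,\frac32,\dots$. The original formula decontracts the bands with
projection $0$. Formula \eqref{main} decontracts those with projection $0$
or $1$. No other single band is a contraction of representations of
$sl(3,\R)$ or $su(3)$.

\section{Conclusion}

The original Gell-Mann formula divides all the rotation generators by one
number, whereas closure requires each root direction to be divided by its
own value $\alpha(\lambda)$. The matrix $N^{-1/2}$ does this within the
contracted algebra. The only remaining condition is the finite-dimensional
equation \eqref{ext} on the little group representation, and
Theorem~\ref{thm:criterion} shows that no other prescription can avoid it.
Together with Theorem~\ref{thm:normal}, this settles the existence of
decontractions, and their formal classification, for all irreducible
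$(\fg_0,K)$-modules. We have not treated the unitarity of the decontracted
representations. For contractions with respect to a noncompact symmetric
subalgebra, only the operator identity of Theorem~\ref{thm:formula}(b) is
asserted.

\end{document}
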